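\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Skew-Symmetric Generators and Relations of Trace Algebras]
{Skew-Symmetric Generators and Defining Relations of Trace Algebras
of $n\times n$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_{nd}$ be the algebra of invariants of $d$ matrices of size
$n\times n$ over a field of characteristic 0. By a theorem of Weyl,
generators of $C_{nd}$ for all $d$ are obtained by polarization from
the case $d=n^2$. We show that a quadratic number of matrices is
really needed. For every $n\geq 3$ we give an explicit indecomposable
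invariant which is skew-symmetric in $\lfloor n^2/2\rfloor$ matrices.
Its degree is $n(n+1)/2$, the largest allowed by the conjecture of
Kuzmin. It is the last member of a series of generators of hook shape,
and we prove that the first half of the series is extremal. It follows
that exactly eight matrices are needed for $n=4$, and that for all
$n\geq 3$ the defining relations of $C_{nd}$ cannot be obtained by
polarization from fewer than $n^2-1$ matrices. The proofs use a nil
algebra of triangular matrices with anticommuting entries and the
square of the Vandermonde determinant.
\end{abstract}

\section*{Introduction}

Fix a field $K$ of characteristic 0 and generic $n\times n$ matrices
$X_1,\ldots,X_d$. The traces of their products generate the pure trace
algebra $C_{nd}$, which is the algebra of invariants of simultaneous
conjugation. Together with the matrices themselves they generate the
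mixed trace algebra $T_{nd}$. Let $N(n)$ be the least integer such that
the identity $x^n=0$ implies $x_1\cdots x_{N(n)}=0$. The theory of
Razmyslov \cite{R} and Procesi \cite{P1} shows that $N(n)$ is the
largest degree of a minimal generator of $C_{nd}$ for large $d$.
Razmyslov proved that $N(n)\leq n^2$, and Goel \cite{G} has recently
obtained $N(n)\leq n^2-2$ for $n\geq 3$. Kuzmin \cite{Ku} proved that
$N(n)\geq n(n+1)/2$ and conjectured equality, see also \cite{Do, DF}.
The conjecture is known for $n\leq 4$, the case $n=4$ being due to
Vaughan-Lee \cite{V}.

Explicit presentations exist for small parameters only. The generators
of $C_{2d}$ go back to Sibirskii \cite{S}. The algebra $C_{32}$ was
described by Teranishi \cite{T} and by Aslaksen, Drensky and Sadikova
\cite{ADS}, and Benanti and Drensky \cite{BD1} gave generators,
relations and a Gr\"obner basis for $T_{32}$. Presentations of $C_{33}$
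and $C_{42}$ were found in \cite{H} and \cite{EGT}, respectively.

Results valid for all $d$ are stated in terms of the action of $GL_d$
on the span of the generic matrices. This is how Abeasis and Pittaluga
\cite{AP} listed the generators of $C_{3d}$, and how Benanti and Drensky
\cite{BD2} listed the relations of minimal degree. The first thing to
know for such a description is how many matrices have to be considered.
Let $r(n)$ be the least number such that, for every $d$, the algebra
$C_{nd}$ is generated by the polarizations of the invariants of $r(n)$
matrices. Weyl's theorem \cite{W} gives $r(n)\leq n^2$. The trace of the
standard polynomial of degree $2n-1$ shows that $r(n)\geq 2n-1$, and this
is the exact value for $n=2,3$ by \cite{S, AP}. We know of no better
lower bound in the literature. Kuzmin's own example has quadratic degree
but needs very few matrices, since it is built from powers of one of them.

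In this paper we prove that $r(n)$ has quadratic order. More precisely,
for $2\leq b\leq\lceil n/2\rceil$ we construct a minimal generator of
$C_{nd}$ corresponding to the hook partition
\[
\left(b+1,1^{2b(n-b)-1}\right)
\]
(Theorem \ref{main generators}). For $b=\lceil n/2\rceil$ this hook has
$\lfloor n^2/2\rfloor$ rows and exactly $n(n+1)/2$ boxes. Thus Kuzmin's
lower bound is attained by a second family of invariants, which are
skew-symmetric instead of symmetric in almost all their arguments. For
$b\leq (n+3)/4$ we show that the construction is best possible: a
generator whose diagram has $b$ boxes outside the first column has at
most $2b(n-b)$ rows (Theorem \ref{upper bound}). This gives $r(4)=8$.
Finally, we use the new generators to produce minimal defining relations
of degree $n(n+1)$ whose diagrams have at least $n^2-1$ rows
(Theorem \ref{main relations}).

We do not settle Kuzmin's conjecture, and for general $n$ we determine
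$r(n)$ only up to a factor of two. If the conjecture is true, then our
results give $r(n)=n^2/2+O(n)$.

Several ingredients come from earlier work. Encoding skew-symmetry by
Grassmann coefficients, and applying the Cayley-Hamilton theorem to the
square of an odd matrix, is Rosset's idea \cite{Ro}. Superalgebras were
used for the identity $x^5=0$ by Shestakov and Zhukavets \cite{SZ}.
Reading the exponents of a word as a monomial in commuting variables is
familiar from Formanek's central polynomial \cite{F}. Our nil algebra is
modelled on Kuzmin's bound, which one recovers by using commuting
variables and the first power of the Vandermonde determinant. The new
point is that an odd variable allows blocks twice as long, while the
determinant has only to be squared.

\section{Preliminaries}

Throughout, $n\geq 2$. We take $d$ large enough for all the matrices
which appear, and we also use the letters $Y,Y_j,Z$ for generic
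matrices. Let $\m$ be the ideal of $C_{nd}$ spanned by the homogeneous
elements of positive degree. An invariant is \emph{decomposable} if it
lies in $\m^2$. This property does not depend on $d$. The space
\[
G=\m/\m^2
\]
is the $GL_d$-module of generators of $C_{nd}$. Similarly, the generators
of the $C_{nd}$-module $T_{nd}$ are described by $T_{nd}/\m T_{nd}$.

We refer to \cite{D} for the representation theory of $GL_d$. The
irreducible polynomial module indexed by a partition $\lambda$ is
denoted by $W(\lambda)$, and $\ell(\lambda)$ is the number of parts of
$\lambda$. The multiplicity of $W(\lambda)$ in $G$ is the same for all
$d\geq\ell(\lambda)$, and $r(n)$ is the maximum of $\ell(\lambda)$ over
the components of $G$. We need two standard facts. If a polynomial
$GL_d$-module has a nonzero element which is linear and skew-symmetric
in $s$ variables, then it has a component with $\ell(\lambda)\geq s$.
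Conversely, for $d\geq|\lambda|$ the module $W(\lambda)$ has a nonzero
multilinear element which is skew-symmetric in $\ell(\lambda)$ variables.

The link with nil algebras is well known. We include the short deduction
from the theorem of Razmyslov and Procesi \cite{R, P1}, in the form that
$T_{nd}$ is the free algebra with trace which satisfies $\tr(1)=n$ and
the Cayley-Hamilton identity of degree $n$, see \cite{P2}.

\begin{proposition}\label{nil criterion}
Let $f(x_1,\ldots,x_m)$ be a noncommutative polynomial without constant
term. Assume that $f(X_1,\ldots,X_m)\in\m T_{nd}$, or that
$\tr(f(X_1,\ldots,X_m)Z)\in\m^2$ for a new generic matrix $Z$. Then $f$
vanishes on every algebra which satisfies the identity $x^n=0$.
\end{proposition}

\begin{proof}
In the second case $\tr(fZ)=\sum g_j\tr(u_jZ)$, where $g_j\in\m$ and the
possibly empty products $u_j$ do not involve $Z$. Hence
$f=\sum g_ju_j\in\m T_{nd}$, and we are in the first case.

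Let $R$ satisfy $x^n=0$. On $K\oplus R$ define $\tr(\alpha+x)=n\alpha$.
The formal characteristic polynomial of $\alpha+x$ is $(t-\alpha)^n$, so
the Cayley-Hamilton identity holds. Any substitution $X_i\mapsto x_i\in R$
therefore extends to a trace preserving homomorphism
$T_{nd}\to K\oplus R$. This homomorphism annihilates $\m$.
\end{proof}

Let $c=(c_1,\ldots,c_b)$ be a sequence of nonnegative integers with sum
$s$. We put
\[
w_c=\sum_{\sigma\in S_s}\sign(\sigma)\,
\underbrace{X_{\sigma(1)}\cdots X_{\sigma(c_1)}}_{c_1}Y_1
\underbrace{X_{\sigma(c_1+1)}\cdots X_{\sigma(c_1+c_2)}}_{c_2}Y_2
\cdots Y_{b-1}\underbrace{\cdots X_{\sigma(s)}}_{c_b},
\]
\[
\tau_c=\tr(w_cY_b).
\]
When all $Y_j$ are equal to $Y$, we write $w_c(X;Y)$ and $\tau_c(X;Y)$,
or $\tau_c(X_1,\ldots,X_s;Y)$ if the arguments matter. A cyclic shift of
$c$ changes $\tau_c(X;Y)$ at most by a sign, and does not change it if
all $c_i$ are even.

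Let $E=E_0\oplus E_1$ be the Grassmann algebra with generators
$e_1,e_2,\ldots$ and its usual $\mathbb Z_2$-grading. For the matrix
$\Psi=e_1X_1+\cdots+e_sX_s$ we have
\begin{equation}\label{Rosset}
\tr(\Psi^{c_1}Y_1\Psi^{c_2}Y_2\cdots\Psi^{c_b}Y_b)=e_1\cdots e_s\,\tau_c.
\end{equation}

We denote by $h_k$ the complete symmetric polynomial of degree $k$.
Recall that for $1\leq q\leq n$
\begin{equation}\label{divided difference}
h_{n+1-q}(z_1,\ldots,z_q)
=\sum_{i=1}^q\frac{z_i^n}{\prod_{j\neq i}(z_i-z_j)}.
\end{equation}

Finally, let $C_0\subset C_{nd}$ be the algebra of invariants of the
traceless matrices $x_i=X_i-\frac1n\tr(X_i)$. Then
\begin{equation}\label{traceless}
C_{nd}=K[\tr(X_1),\ldots,\tr(X_d)]\otimes_KC_0.
\end{equation}
The invariant skew-symmetric multilinear forms on $\mathfrak{sl}_n$ form
an exterior algebra on $n-1$ generators of degrees $3,5,\ldots,2n-1$,
see \cite{Ko, P3}. The product of these generators is a nonzero form of
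degree $n^2-1$. Hence the determinant of $n^2-1$ traceless matrices with
respect to a basis of $\mathfrak{sl}_n$ satisfies
\begin{equation}\label{volume}
\det(x_1,\ldots,x_{n^2-1})\in\m^{n-1}.
\end{equation}

\section{Generators of $C_{nd}$ and $T_{nd}$}

We fix an integer $b$ with $1\leq b\leq\lceil n/2\rceil$ and commuting
variables $t_1,\ldots,t_b$. For $S\subseteq\{1,\ldots,b\}$ we put
\[
\Delta_S=\prod_{i,j\in S,\ i<j}(t_i-t_j),\qquad
\Delta=\Delta_{\{1,\ldots,b\}}.
\]
The following lemma explains why the square of $\Delta$ appears.

\begin{lemma}\label{poles}
Let $S\subseteq I\subseteq\{1,\ldots,b\}$, $|I|=q\geq 1$, and let
\[
H_{I,S}=\Big(\prod_{i\in S}\frac{\partial}{\partial z_i}\Big)
h_{n+1-q}(z_i: i\in I).
\]
Let $B$ be a commutative $K$-algebra and let $p(t)\in B[t]$ satisfy
$p(0)=0$. Then the polynomial
\[
\Delta^2\Delta_S\,H_{I,S}(p(t_i):i\in I)
\]
belongs to the ideal of $B[t_1,\ldots,t_b]$ generated by $t_i^n$,
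$i\in I\setminus S$, and $t_i^{n-1}$, $i\in S$.
\end{lemma}

\begin{proof}
It is enough to treat the case when the coefficients of $p$ are
independent variables. Membership in a monomial ideal means that certain
coefficients vanish. So we may replace $B$ by its field of fractions and
work with formal power series in $t_1,\ldots,t_b$. There $p(t_i)$ and
$p(t_i)-p(t_j)$ are equal to $t_i$ and $t_i-t_j$, respectively, up to
invertible factors.

Differentiate the $i$-th summand of (\ref{divided difference}). The
result is a linear combination of fractions
\[
\frac{z_i^{m}}{\prod_{j\in I,\ j\neq i}(z_i-z_j)^{k_j}},
\]
where $m=n$, or $m=n-1$ and $i\in S$. The exponent $k_j$ starts at 1,
and only the derivatives in $z_i$ and $z_j$ can raise it, each by one.
Hence $k_j\leq 3$, and $k_j\leq 2$ unless both $i$ and $j$ are in $S$.
After the substitution $z_i=p(t_i)$, the denominator divides
$\Delta^2\Delta_S$ and the numerator is divisible by $t_i^m$.
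\end{proof}

Let $A$ be the algebra obtained from $E$ by adjoining elements
$\omega_1,\ldots,\omega_b$ subject to
\[
\omega_i\omega_j=-\omega_j\omega_i\quad(i\neq j),\qquad
\omega_ie_k=-e_k\omega_i.
\]
It has a basis consisting of the products
$e\,\omega_1^{c_1}\cdots\omega_b^{c_b}$, where $e$ runs over the standard
basis of $E$. The squares $\omega_i^2$ are central, and we identify them
with $t_i$. Let $Q$ be the ideal of $A$ spanned by the basis elements with
$c_i\geq 2n-1$ for some $i$. Since $\Delta$ is central,
\[
P=\{f\in A: \Delta^2f\in Q\}
\]
is a two-sided ideal of $A$.

\begin{lemma}\label{diagonal}
Let $p\in E_0[t]$, $p(0)=0$, let $\theta\in E_1[t]$, and put
$a_i=p(t_i)+\theta(t_i)\omega_i$. Then $a_i$ commutes with $E$ and with
all $\omega_j$, $j\neq i$. For every nonempty
$I\subseteq\{1,\ldots,b\}$,
\[
h_{n+1-|I|}(a_i:i\in I)\in P.
\]
\end{lemma}

\begin{proof}
The element $p(t_i)$ is central. Both factors of
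$\nu_i=\theta(t_i)\omega_i$ anticommute with $e_k$ and with $\omega_j$,
$j\neq i$. This proves the first statement and shows that the $\nu_i$
commute with each other. Also $\nu_i^2=-\theta(t_i)^2t_i=0$. Taylor's
formula gives
\[
h_{n+1-|I|}(a_i:i\in I)
=\sum_{S\subseteq I}H_{I,S}(p(t_i):i\in I)\prod_{i\in S}\nu_i.
\]
Up to a sign, $\prod_{i\in S}\nu_i$ is equal to
$\prod_{i\in S}\theta(t_i)\prod_{i\in S}\omega_i$. The polynomial
$\prod_{i\in S}\theta(t_i)$ is skew-symmetric in the variables $t_i$,
$i\in S$, and so it is divisible by $\Delta_S$. Now apply
Lemma \ref{poles} with $B=E_0$. After multiplication by $\Delta^2$, the
summand indexed by $S$ lies in the ideal generated by
$t_i^n=\omega_i^{2n}$, $i\in I\setminus S$, and
$t_i^{n-1}\omega_i=\omega_i^{2n-1}$, $i\in S$. This ideal is contained
in $Q$.
\end{proof}

Consider the following $b\times b$ matrices over $A$:
\[
\Omega=\diag(\omega_1,\ldots,\omega_b),\qquad
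U=\begin{pmatrix}0&1&&\\&0&\ddots&\\&&\ddots&1\\&&&0\end{pmatrix}.
\]
Let $R$ be the nonunitary $K$-algebra generated by $U$ and all
$e_k\Omega$, $k\geq 1$.

\begin{lemma}\label{nil algebra}
For every $M\in R$ all entries of $M^n$ belong to $P$. Hence the image of
$R$ in $M_b(A/P)$ satisfies the identity $x^n=0$.
\end{lemma}

\begin{proof}
The matrix $M=(M_{ij})$ is upper triangular. Its diagonal comes from the
products of generators which do not involve $U$. Therefore $M_{ii}=a_i$
as in Lemma \ref{diagonal}, with the same $p$ and $\theta$ for all $i$.
For $i<j$ the entry $M_{ij}$ is a linear combination of basis elements
of the form $e\,\omega_i^{k_i}\cdots\omega_j^{k_j}$.

Each entry of $M^n$ is a sum, over chains $i_1<\cdots<i_q$, of the elements
\begin{equation}\label{chain}
\sum_{m_1+\cdots+m_q=n+1-q}
a_{i_1}^{m_1}M_{i_1i_2}a_{i_2}^{m_2}M_{i_2i_3}\cdots
M_{i_{q-1}i_q}a_{i_q}^{m_q}.
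\end{equation}
By linearity we may replace each $M_{i_li_{l+1}}$ by a basis element
$u_lv_l$. Here $v_l$ is a power of $\omega_{i_{l+1}}$, and $u_l$ involves
only $E$ and the $\omega_j$ with $i_l\leq j<i_{l+1}$. By
Lemma \ref{diagonal}, $v_l$ commutes with all the factors $a_i$ to its
left, and $u_l$ commutes with all the factors $a_i$ to its right. The
elements $u_l$ and $v_m$ with $l\leq m$ commute up to a sign. So we may
move all $v_l$ to the left and all $u_l$ to the right, and the resulting
sign does not depend on $m_1,\ldots,m_q$. Then (\ref{chain}) becomes
\[
\pm v_1\cdots v_{q-1}\,h_{n+1-q}(a_{i_1},\ldots,a_{i_q})\,
u_1\cdots u_{q-1},
\]
which belongs to $P$ by Lemma \ref{diagonal}.
\end{proof}

Put $s=2b(n-b)$. For a sequence $c=(c_1,\ldots,c_b)$ with sum $s$ we
define $\varphi(c)$ to be the coefficient of $(t_1\cdots t_b)^{n-1}$ in
\[
\Delta^2\,t_1^{c_1/2}\cdots t_b^{c_b/2}
\]
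if all $c_i$ are even, and $\varphi(c)=0$ otherwise. Since $\Delta^2$ is
symmetric, $\varphi(c)$ does not depend on the order of the $c_i$.

\begin{proposition}\label{functional}
Let $\gamma_c\in K$, where $c$ runs over the sequences of length $b$ with
sum $s$. If $\sum\gamma_cw_c(X;Y)\in\m T_{nd}$ or
$\sum\gamma_c\tau_c(X;Y)\in\m^2$, then $\sum\gamma_c\varphi(c)=0$.
\end{proposition}

\begin{proof}
The substitution $X_i\mapsto e_i\Omega$, $Y\mapsto U$ sends $w_c(X;Y)$ to
\[
(-1)^{s(s-1)/2}s!\,e_1\cdots e_s\,
\Omega^{c_1}U\Omega^{c_2}\cdots U\Omega^{c_b}.
\]
The $(1,b)$-entry of $\Omega^{c_1}U\cdots U\Omega^{c_b}$ is
$\omega_1^{c_1}\cdots\omega_b^{c_b}$. In the first case
Proposition \ref{nil criterion} and Lemma \ref{nil algebra} give
\[
e_1\cdots e_s\,\Delta^2\sum_c\gamma_c\,
\omega_1^{c_1}\cdots\omega_b^{c_b}\in Q.
\]
The basis element $e_1\cdots e_s\,\omega_1^{2n-2}\cdots\omega_b^{2n-2}$ is
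not in $Q$. Hence its coefficient $\sum\gamma_c\varphi(c)$ is zero.

In the second case we replace $Y$ by $Y+Z$ and take the component linear
in $Z$. This operation preserves $\m^2$. It sends $\tau_c(X;Y)$ to the sum
of the traces $\pm\tr(w_{c'}(X;Y)Z)$ over the $b$ cyclic shifts $c'$ of
$c$, with all signs positive if all $c_i$ are even. By
Proposition \ref{nil criterion}, the argument of the first case applies
and gives $b\sum\gamma_c\varphi(c)=0$.
\end{proof}

We can now state the first main result of this section.

\begin{theorem}\label{main generators}
Let $1\leq b\leq\lceil n/2\rceil$, $s=2b(n-b)$, and
\[
k=(2n-2,\ 2n-6,\ 2n-10,\ \ldots,\ 2n+2-4b).
\]

{\rm (i)} The polynomial $w_k(X;Y)$ does not belong to $\m T_{nd}$, and
the invariant $\tau_k(X;Y)$ is indecomposable.

{\rm (ii)} If $b\geq 2$, then $\tau_k(Y,X_2,\ldots,X_s;Y)$ is
indecomposable and generates a submodule $W(b+1,1^{s-1})$ of $G$.

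{\rm (iii)} For $n\geq 3$ and $d\geq\lfloor n^2/2\rfloor$, the
$GL_d$-module of generators of $C_{nd}$ contains
\[
W\left(\lceil n/2\rceil+1,\ 1^{\lfloor n^2/2\rfloor-1}\right)
\]
in degree $n(n+1)/2$.
\end{theorem}

\begin{proof}
(i) The entries of $k$ are nonnegative and their sum is $s$. The number
$\varphi(k)$ is the coefficient of $t_2^2t_3^4\cdots t_b^{2b-2}$ in
$\Delta^2$. This is the leading monomial for the lexicographic order with
$t_b>\cdots>t_1$, so $\varphi(k)=1$. It remains to apply
Proposition \ref{functional}.

(ii) Put $u=\tau_k(X_1,\ldots,X_s;Y)$ and $v=\tau_k(Y,X_2,\ldots,X_s;Y)$.
Order the variables as $Y,X_2,\ldots,X_s$. By skew-symmetry, $v$ is
annihilated by every derivation which replaces a variable by an earlier
one. Hence it is a highest weight vector of weight $(b+1,1^{s-1})$,
provided that it is nonzero. We have to show that $v\notin\m^2$.

Let $\delta_j$ be the derivation which sends $Y$ to $X_j$ and all $X_i$
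to 0. The invariant
\[
u^+=\sum_{j=0}^s(-1)^j\delta_j\,
\tau_k(X_0,\ldots,\widehat{X_j},\ldots,X_s;Y)
\]
is skew-symmetric in $X_0,\ldots,X_s$ and has degree $b-1\geq 1$ in $Y$.
So it is a linear combination of invariants $\tau_c(X_0,\ldots,X_s;Y)$
with $c=(c_1,\ldots,c_{b-1})$. Put
$v_j=\tau_k(Y,X_1,\ldots,\widehat{X_j},\ldots,X_s;Y)$ for $j\geq 1$. The
derivation $\delta_j$ acts on the first argument of $v_j$ and on the other
$b$ occurrences of $Y$, and the first argument contributes $(-1)^{j-1}u$.
This gives
\begin{equation}\label{two hooks}
u^+\big|_{X_0=Y}=(b+s)u+\sum_{j=1}^s(-1)^j\delta_jv_j.
\end{equation}

Next, expanding with respect to the position of $X_0$, we find that
$\tau_c(X_0,\ldots,X_s;Y)$ becomes for $X_0=Y$
\[
\sum_{i=1}^{b-1}\sum_{j=0}^{c_i-1}(-1)^{c_1+\cdots+c_{i-1}+j}\,
\tau_{(c_1,\ldots,c_{i-1},\,j,\,c_i-1-j,\,c_{i+1},\ldots,c_{b-1})}(X;Y).
\]
We claim that for each $i$ the inner sum gives zero when $\tau$ is
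replaced by $\varphi$. This is clear unless $c_i=2q+1$ is odd and the
other entries of $c$ are even. In that case only even $j$ contribute.
We obtain the coefficient of $(t_1\cdots t_b)^{n-1}$ in
$\Delta^2h_q(t_i,t_{i+1})\mu$, where $\mu$ is a monomial in the remaining
variables. The degree of $\Delta^2$ in each variable is $2b-2\leq n-1$.
Therefore every term of $\Delta^2$ which has total degree $2n-2-q$ in
$t_i,t_{i+1}$, and the required degrees in the remaining variables, is
counted exactly once. The result is a coefficient of the polynomial
$\Delta^2|_{t_i=t_{i+1}}=0$, and the claim follows.

Assume that $v\in\m^2$. The $v_j$ differ from $v$ by renaming the
variables, so they are in $\m^2$ too. By (\ref{two hooks}),
$u^+|_{X_0=Y}-(b+s)u\in\m^2$. Proposition \ref{functional} and the claim
give $(b+s)\varphi(k)=0$, a contradiction.

(iii) For $b=\lceil n/2\rceil$ we have $s=\lfloor n^2/2\rfloor$ and
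$s+b=n(n+1)/2$.
\end{proof}

For $n=3$ part (iii) gives the component $W(3,1^3)$ from the list of
Abeasis and Pittaluga \cite{AP}. For $n=4$ and $n=5$ it gives $W(3,1^7)$
and $W(4,1^{11})$. The proof of part (i) also shows that the identity
$x^n=0$ does not force all polynomials which are skew-symmetric in
$\lfloor n^2/2\rfloor$ variables to vanish.

We turn to upper bounds. From now on $b\geq 1$ and $s$ are arbitrary, and
$\tau_c$ depends on distinct matrices $Y_1,\ldots,Y_b$. The sign $\equiv$
means congruence modulo $\m^2$, or modulo $E\otimes\m^2$ when Grassmann
coefficients are present. We write $\varepsilon_1,\ldots,\varepsilon_b$
for the standard basis of $\mathbb Z^b$.

\begin{lemma}\label{two blocks}
{\rm (i)} If $c_i\geq 2n-1$ for some $i$, then $\tau_c\equiv 0$.

{\rm (ii)} For every $c$ and all $i\neq j$,
\[
\sum_{p+q=n-1}\tau_{c+2p\varepsilon_i+2q\varepsilon_j}\equiv 0,\qquad
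\sum_{p+q=n-1}p\,\tau_{c+2p\varepsilon_i+2q\varepsilon_j}\equiv 0.
\]
\end{lemma}

\begin{proof}
Call a matrix \emph{even} if it is an $E_0$-linear combination of
nonempty products of generic matrices. Its entries lie in a commutative
ring, so the Cayley-Hamilton theorem gives $\tr(L^{n+1})\equiv 0$ for
every even $L$. Linearizing, we obtain for even $L,N_1,N_2$
\begin{equation}\label{linearized}
\tr(L^nN_1)\equiv 0,\qquad
\sum_{p+q=n-1}\tr(L^pN_1L^qN_2)\equiv 0.
\end{equation}
Let $\Psi$ be as in (\ref{Rosset}), let $\eta,\eta'$ be two generators of
$E$ not used elsewhere, and put $\Phi=\eta\Psi$, $\Phi'=\eta'\Psi$. These
matrices are even, commute with $\Psi^2$, and satisfy
\[
\Phi^2=0,\qquad \Phi'\Phi-\Phi\Phi'=2\eta\eta'\Psi^2.
\]We take $L=\Psi^2+\Phi$, so that $L^p=\Psi^{2p}+p\Psi^{2p-2}\Phi$, and
separate the terms with and without $\eta$ in (\ref{linearized}). This gives
\begin{equation}\label{first}
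\tr(\Psi^{2n-1}N_1)\equiv 0,\qquad
\sum_{p+q=n-1}\tr(\Psi^{2p}N_1\Psi^{2q}N_2)\equiv 0,
\end{equation}
\[
\sum_{p+q=n-1}\left(p\tr(\Psi^{2p-2}\Phi N_1\Psi^{2q}N_2)
+q\tr(\Psi^{2p}N_1\Psi^{2q-2}\Phi N_2)\right)\equiv 0.
\]
Apply the last congruence to the pairs $(N_1,N_2\Phi')$ and
$(\Phi'N_1,N_2)$ and subtract. The terms with coefficient $q$ cancel,
because the trace is invariant under cyclic shifts of even factors. After
removing the factor $2\eta\eta'$ we are left with
\begin{equation}\label{second}
\sum_{p+q=n-1}p\tr(\Psi^{2p}N_1\Psi^{2q}N_2)\equiv 0.
\end{equation}

Any nonempty product of the matrices $\Psi$ and $Y_l$ becomes even after
multiplication by at most one unused generator of $E$. Hence
(\ref{first}) and (\ref{second}) hold for all such products $N_1,N_2$.
Now rotate the word in (\ref{Rosset}) cyclically so that it begins in its
$i$-th block. The sign of this rotation does not depend on $p$ and $q$,
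and both statements follow.
\end{proof}

\begin{theorem}\label{upper bound}
Let $1\leq b\leq(n+3)/4$ and $s>2b(n-b)$. Every multilinear invariant of
$X_1,\ldots,X_s,Y_1,\ldots,Y_b$ which is skew-symmetric in
$X_1,\ldots,X_s$ is decomposable. In particular, if $W(\lambda)$ occurs in
$G$ and $|\lambda|-\ell(\lambda)=b$, then $\ell(\lambda)\leq 2b(n-b)$. For
$b\geq 2$ this bound is attained.
\end{theorem}

\begin{proof}
Modulo $\m^2$ such an invariant is a linear combination of the $\tau_c$,
with $Y_1,\ldots,Y_b$ taken in various orders. So it is enough to show
that $\tau_c\not\equiv 0$ implies $s\leq 2b(n-b)$. Write
\[
c_i=2n-2-2m_i-\rho_i,\qquad \rho_i\in\{0,1\}.
\]
By Lemma \ref{two blocks} (i), all $m_i$ are nonnegative. Among the
sequences $c$ with sum $s$ and $\tau_c\not\equiv 0$, choose one for which
the increasing rearrangement $m_{(1)}\leq\cdots\leq m_{(b)}$ is
lexicographically least.

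Assume that $m_i\leq m_j\leq m_i+1$ and $m_i+m_j\leq n-3$ for some
$i\neq j$. Then $\lfloor c_i/2\rfloor+\lfloor c_j/2\rfloor\geq n-1$. So
there are nonnegative $p_0,q_0$ with $p_0+q_0=n-1$ such that
$c'=c-2p_0\varepsilon_i-2q_0\varepsilon_j$ has nonnegative entries.
Lemma \ref{two blocks} (ii) gives
\[
\sum_{p+q=n-1}(p-p_0+1)\,
\tau_{c'+2p\varepsilon_i+2q\varepsilon_j}\equiv 0.
\]
In the term indexed by $p$, the pair $(m_i,m_j)$ is replaced by
$(m_i+p_0-p,\,m_j-p_0+p)$. If $p\neq p_0,p_0-1$, one of these two numbers
is less than $m_i$, and the term is decomposable by the choice of $c$.
The term with $p=p_0-1$ has coefficient zero. Hence $\tau_c\equiv 0$, a
contradiction.

Consequently, for each $l<b$ either $m_{(l+1)}\geq m_{(l)}+2$ or
$m_{(l)}+m_{(l+1)}\geq n-2$. In the latter case
$2m_{(l+1)}\geq n-2\geq 4b-5$, so $m_{(l+1)}\geq 2b-2\geq 2l$. By
induction $m_{(l)}\geq 2(l-1)$ for all $l$, and
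\[
s\leq b(2n-2)-2\sum_im_i\leq b(2n-2)-2b(b-1)=2b(n-b).
\]
The statement on $W(\lambda)$ follows from the facts recalled in
Section 1, and the bound is attained by
Theorem \ref{main generators} (ii).
\end{proof}

\begin{corollary}\label{number of matrices}
For $n\geq 4$,
\[
\left\lfloor\frac{n^2}{2}\right\rfloor\leq r(n)\leq
\max\left\{\left\lfloor\frac{n^2}{2}\right\rfloor,\
N(n)-\frac n4-1\right\}.
\]
In particular, $r(4)=8$. If Kuzmin's conjecture holds for $n$, then
$r(n)\leq n^2/2+n/4-1$.
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{main generators} (iii). Let $W(\lambda)$
occur in $G$ and put $b=|\lambda|-\ell(\lambda)$. If $b=0$, we regard one
of the skew-symmetric variables as $Y_1$, and Theorem \ref{upper bound}
gives $\ell(\lambda)\leq 2n-1\leq n^2/2$. If $1\leq b\leq(n+3)/4$, the same
theorem gives $\ell(\lambda)\leq 2b(n-b)\leq n^2/2$. Otherwise
$b\geq n/4+1$ and $\ell(\lambda)\leq N(n)-n/4-1$. For $n=4$ we use
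$N(4)=10$, see \cite{V}.
\end{proof}

\section{Defining relations}

By (\ref{traceless}) we may choose a $GL_d$-submodule $V$ of $\m$,
complementary to $\m^2$, whose components of degree at least 2 lie in
$C_0$. Let $S$ be the symmetric algebra of $V$, let $S^+$ be its
augmentation ideal, and let $J$ be the kernel of the natural homomorphism
$\pi:S\to C_{nd}$. Since $V$ is a minimal space of generators,
$J\subseteq(S^+)^2$. The $GL_d$-module $J/S^+J$ describes the minimal
systems of defining relations of $C_{nd}$.

All components of $C_0$ have at most $n^2-1$ rows, because this is the
dimension of $\mathfrak{sl}_n$. The theorem below shows that the defining
relations need at least that many matrices, and that for even $n$ they
need more.

\begin{theorem}\label{main relations}
Let $n\geq 3$ and let $d$ be sufficiently large. The module $J/S^+J$ of
minimal defining relations of $C_{nd}$ contains a component $W(\lambda)$
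with
\[
|\lambda|=n(n+1),\qquad
\ell(\lambda)\geq 2\left\lfloor\frac{n^2}{2}\right\rfloor.
\]
Thus the defining relations cannot be obtained by polarization from fewer
than $n^2-1$ matrices if $n$ is odd, or from fewer than $n^2$ matrices if
$n$ is even.
\end{theorem}

\begin{proof}
Take $b=\lceil n/2\rceil$ and $s=\lfloor n^2/2\rfloor$ in
Theorem \ref{main generators}, and let $u(X_1,\ldots,X_s;Y)\in V$ be the
element congruent to $\tau_k(X;Y)$ modulo $\m^2$. It is nonzero and lies
in $C_0$. The projection of $\m$ onto $V$ commutes with $GL_d$, so $u$ is
linear and skew-symmetric in $X_1,\ldots,X_s$ and has degree $b$ in $Y$.
In $S$ we form the element
\[
f=\sum_\sigma\sign(\sigma)\,
u(X_{\sigma(1)},\ldots,X_{\sigma(s)};Y)\,
u(X_{\sigma(s+1)},\ldots,X_{\sigma(2s)};Z),
\]
where $\sigma$ runs over the permutations of $1,\ldots,2s$ which increase
on the first $s$ and on the last $s$ places. The factors which occur in
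this sum have pairwise different multidegrees, so they are linearly
independent in $V$. Hence $f$ is a nonzero quadratic form in the
generators. It has degree $2(s+b)=n(n+1)$ and is skew-symmetric in
$X_1,\ldots,X_{2s}$.

The invariant $\pi(f)\in C_0$ is a skew-symmetric multilinear function of
the traceless matrices $x_1,\ldots,x_{2s}$. If $n$ is even, then
$2s=n^2>\dim\mathfrak{sl}_n$ and $\pi(f)=0$. If $n$ is odd, then
$2s=n^2-1$ and
\[
\pi(f)=\det(x_1,\ldots,x_{n^2-1})\,g(Y,Z),
\]
where $g$ is an invariant of degree $2b>0$. By (\ref{volume}),
$\pi(f)\in\m^n\subseteq\m^3$.

In both cases there is $f'\in(S^+)^3$ with $\pi(f')=\pi(f)$. Taking the
appropriate multihomogeneous component and averaging with signs, we may
assume that $f'$ has the same multidegree and the same skew-symmetry as
$f$. Then $f-f'\in J$. Since its quadratic part $f$ is nonzero and
$S^+J\subseteq(S^+)^3$, it does not belong to $S^+J$. So $J/S^+J$ has a
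nonzero element of degree $n(n+1)$ which is linear and skew-symmetric in
$2s$ variables, and this completes the proof.
\end{proof}

\end{document}
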